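# A short proof of uniform solvability for viscous internal waves in a planar analytic domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jézéquel and Wang proved that the stationary viscous internal wave operator in a planar analytic domain is invertible in a fixed complex neighbourhood of each Morse–Smale frequency, for all small viscosities. We give a short proof. After conjugation by the imaginary-time flow of an explicit vector field, the quadratic form of the operator has positive imaginary part. The analytic Fredholm theorem then undoes the conjugation. No layer potentials, microlocal analysis, singular perturbation theory or analytic elliptic regularity are used.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded open set with real-analytic boundary $\Gamma$. Put
$$
P_{\omega,\nu}=-\omega^2\partial_{x_1}^2+(1-\omega^2)\partial_{x_2}^2+i\omega\nu\Delta^2,
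\qquad
\mathcal H=H^4(\Omega)\cap H^2_0(\Omega).
$$
Fix $\lambda\in(0,1)$ and introduce the characteristic coordinates
$$
p=\frac{x_1}{\lambda}+\frac{x_2}{\sqrt{1-\lambda^2}},
\qquad
q=-\frac{x_1}{\lambda}+\frac{x_2}{\sqrt{1-\lambda^2}}.
$$
Then
$$
P_{\omega,\nu}=4\partial_p\partial_q-\mu\Delta+i\omega\nu\Delta^2,
\qquad \mu:=\omega^2-\lambda^2. \tag{1}
$$
The symbols $\nabla$, $\Delta$ and $dx$ always refer to the coordinates $x$. Subscripts $p,q$ denote partial derivatives, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

Following [DWZ], we say that $\lambda$ satisfies the **Morse–Smale condition** if the following two conditions hold.

* **(M1)** Each of $p|_\Gamma$ and $q|_\Gamma$ has exactly two critical points, and these are nondegenerate.

Under (M1), $\Gamma$ is a single closed curve. Let $\alpha$ be the involution of $\Gamma$ that exchanges the points with the same value of $p$, and let $\beta$ be the corresponding involution for $q$. The *chess billiard map* is $b=\alpha\circ\beta$.

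* **(M2)** The map $b$ has a periodic point, and $(b^n)'(\theta)\ne1$ whenever $n\ge1$ and $b^n(\theta)=\theta$.

Write $S_\delta=(\lambda-\delta,\lambda+\delta)+i(-\delta,+\infty)$.

**Theorem 1.** *Suppose that $\lambda$ satisfies the Morse–Smale condition. Then there is $\delta>0$ such that $P_{\omega,\nu}:\mathcal H\to L^2(\Omega)$ is invertible for all $\omega\in S_\delta$ and all $\nu>0$.*

### Previous work

For $0<\nu<\delta$, Theorem 1 is the main theorem of Jézéquel and Wang [JW, Theorem 1]. Earlier, Dyatlov, Wang and Zworski [DWZ] proved the limiting absorption principle for $\nu=0$. Galkowski and Zworski [GZ] studied viscosity limits for the boundaryless models of Colin de Verdière and Saint-Raymond [CS].

To my knowledge, the proof in [JW] is the only one so far. It first deforms $\Omega$ into a surface in $\mathbb C^2$ on which $P_{\lambda,0}$ is elliptic. It then has three further parts.

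1. It proves that the deformed inviscid operator is invertible [JW, §4]. This uses reduction to the boundary, a microlocal description of the layer potentials, and the estimates and uniqueness theorem of [DWZ, §5 and Lemma 7.2].
2. It passes to small $\nu>0$ [JW, §5 and Appendix A]. This uses Frank's theory of singularly perturbed boundary problems [F], a compactness argument and a regularity lemma.
3. It returns to $\Omega$ by analytic elliptic regularity up to the boundary.

### What is new

The contribution of this paper is the proof; allowing all $\nu>0$ is a minor by-product. The main observation is that the deformed operator is *coercive*, with no lower-order error, and that the viscous term has the same sign as the inviscid one. One integration by parts therefore replaces parts 1 and 2. We also deform by a flow that preserves $\overline\Omega$ at real times. This reduces part 3 to the analytic Fredholm theorem.

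The Morse–Smale condition enters only through the following statement.

**Proposition 2.** *Under the Morse–Smale condition there is a real vector field $V=a\,\partial_p+c\,\partial_q$, analytic near $\overline\Omega$ and tangent to $\Gamma$, such that*
$$
a_q>0\quad\text{and}\quad c_p>0\qquad\text{on }\overline\Omega. \tag{2}
$$

This is an infinitesimal version of the construction in [JW, §§2.2–2.3]. The sign conditions (2), the symmetrization in Step 3 of Section 3, and the interpolation along characteristics are ideas from that paper. We give a complete and shorter proof, with a closed formula in place of cutoffs and approximation.

Continuing a real conjugation to complex parameters is the method of Aguilar and Combes [AC]; see also Hunziker [H]. Its relation to positive commutators is discussed in [EMR].

### Results used

We use the Poincaré inequality, Rellich's theorem, the Fredholm alternative, the existence theorem for holomorphic ODEs, and the following two textbook facts.

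* **(F1)** On a smooth bounded domain, $\Delta^2:\mathcal H\to L^2(\Omega)$ is invertible [GGS, Chapter 2].
* **(F2)** Let $K(t)$ be a holomorphic family of compact operators on a Hilbert space, with $t$ in a disc. If $I+K(t)$ is invertible for one $t$, then it is invertible outside a discrete subset of the disc [RS, Theorem VI.14].

No result of [JW] or [DWZ] is used. Section 2 deduces Theorem 1 from Proposition 2, and Section 3 proves Proposition 2. Section 4, which is not needed for Theorem 1, recovers the inviscid theorem of [JW] from the same estimate.

## 2. Proof of Theorem 1

### 2.1. Conjugation by the flow

Let $\Phi_t$ be the flow of $V$, and let $J_t=\det D\Phi_t$. Since $V$ is tangent to $\Gamma$, the map $\Phi_t$ is a diffeomorphism of $\overline\Omega$ for real $t$. Hence $U_tu=u\circ\Phi_t$ is an automorphism of $L^2(\Omega)$ and of $\mathcal H$.

For a differential operator $L$ with constant coefficients and for real $t$, put
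$$
L^t=U_tLU_t^{-1}.
$$
By the chain rule, $L^t$ is obtained from $L$ by replacing $\nabla$ with
$$
\nabla^t=(D\Phi_t)^{-\mathsf T}\nabla. \tag{3}
$$

Since $V$ is analytic, $\Phi_t(x)=x+tV(x)+O(t^2)$ extends holomorphically in $(t,x)$ to a neighbourhood of $\{0\}\times\overline\Omega$ in $\mathbb C\times\mathbb C^2$. So on some disc $|t|<t_0$, the function $J_t$ and the coefficients in (3) depend holomorphically on $t$, with values in every $C^k(\overline\Omega)$. We use (3) to define $L^t$ for these complex $t$.

By (F1), we may shrink $t_0$ so that $(\Delta^t)^2:\mathcal H\to L^2(\Omega)$ has a bounded inverse $R(t)$ for $|t|<t_0$. The number $t_0$ does not depend on $\omega$ or $\nu$.

**Lemma 3.** *Let $\omega\neq0$ and $\nu>0$. If $P^t_{\omega,\nu}$ is injective on $\mathcal H$ for one complex $t$ with $|t|<t_0$, then $P_{\omega,\nu}:\mathcal H\to L^2(\Omega)$ is invertible.*

*Proof.* We have
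$$
P^t_{\omega,\nu}R(t)=i\omega\nu\,\big(I+K(t)\big),
\qquad
K(t)=(i\omega\nu)^{-1}P^t_{\omega,0}R(t).
$$
The operator $K(t)$ is holomorphic in $t$. It is bounded from $L^2$ to $H^2$, hence compact on $L^2$. By hypothesis, $I+K(t)$ is injective, and therefore invertible, for one $t$. By (F2), it is invertible for some *real* $t$. For this $t$ the operator $P^t_{\omega,\nu}$ is invertible, and so is $P_{\omega,\nu}=U_t^{-1}P^t_{\omega,\nu}U_t$. ∎

### 2.2. The energy estimate

For $u\in\mathcal H$, $\nu\ge0$ and $|t|<t_0$, we have
$$
\int_\Omega (P^t_{\omega,\nu}u)\,\bar u\,J_t\,dx=Q_t+\mu\,G_t+i\omega\nu\,E_t, \tag{4}
$$
where
$$
Q_t=-4\int_\Omega (\partial_p^tu)(\partial_q^t\bar u)\,J_t\,dx,
$$
$$
G_t=\int_\Omega \nabla^tu\cdot\nabla^t\bar u\;J_t\,dx,
\qquad
E_t=\int_\Omega (\Delta^tu)(\Delta^t\bar u)\,J_t\,dx.
$$
Indeed, for real $t$, put $v=U_t^{-1}u\in\mathcal H$, integrate $\int(P_{\omega,\nu}v)\bar v\,dx$ by parts using (1), and change variables. This gives (4) for real $t$. Both sides are holomorphic in $t$, because complex conjugation is applied only to $u$. So (4) holds on the whole disc.

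At $t=0$, the quantity
$$
Q_0=\int_\Omega (P_{\lambda,0}u)\,\bar u\,dx
=\lambda^2\|\partial_{x_1}u\|^2-(1-\lambda^2)\|\partial_{x_2}u\|^2 \tag{5}
$$
is real.

We now expand in $t$, for $|t|\le t_0/2$. All constants depend only on $\Omega$, $\lambda$ and $V$. By (3), pointwise on $\Omega$,
$$
\begin{aligned}
\partial_p^tu&=u_p-t\,(a_pu_p+c_pu_q)+O(|t|^2|\nabla u|),\\
\partial_q^t\bar u&=\bar u_q-t\,(a_q\bar u_p+c_q\bar u_q)+O(|t|^2|\nabla u|),\\
J_t&=1+t\,(a_p+c_q)+O(|t|^2).
\end{aligned}
$$
When these three lines are multiplied, the first-order terms containing $a_p$ and $c_q$ cancel:
$$
(\partial_p^tu)(\partial_q^t\bar u)\,J_t
=u_p\bar u_q-t\,\big(a_q|u_p|^2+c_p|u_q|^2\big)+O(|t|^2|\nabla u|^2).
$$
Integrating, we obtain the key formula
$$
Q_t=Q_0+4t\int_\Omega\big(a_q|u_p|^2+c_p|u_q|^2\big)\,dx+O(|t|^2)\,\|\nabla u\|^2. \tag{6}
$$
By (2), the integral in (6) is at least $\kappa\|\nabla u\|^2$ for some constant $\kappa>0$.

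For the other two terms we need only
$$
G_t=\big(1+O(|t|)\big)\|\nabla u\|^2,
\qquad
E_t=\big(1+O(|t|)\big)\|\Delta u\|^2. \tag{7}
$$
The second formula uses $\|u\|_{H^2}\le C\|\Delta u\|$ on $H_0^2(\Omega)$. This follows from $\sum_{j,k}\|\partial_{x_j}\partial_{x_k}u\|^2=\|\Delta u\|^2$ and the Poincaré inequality.

Take $t=i\tau$ with $0\le\tau\le t_0/2$. Since $Q_0$ is real, (4), (6) and (7) give
$$
\begin{aligned}
\operatorname{Im}\int_\Omega (P^{i\tau}_{\omega,\nu}u)\,\bar u\,J_{i\tau}\,dx
\ \ge\ &\big[\,4\kappa\tau+\operatorname{Im}\mu-C\tau(\tau+|\mu|)\,\big]\,\|\nabla u\|^2\\
&+\nu\,\big[\operatorname{Re}\omega-C\tau|\omega|\,\big]\,\|\Delta u\|^2,
\end{aligned}
\tag{8}
$$
with $C$ independent of $u$, $\tau$, $\omega$ and $\nu$.

### 2.3. Conclusion

Fix $\tau\in(0,t_0/2)$ with $C\tau<\min(\kappa,1)$. At $\omega=\lambda$ we have $\mu=0$, so both square brackets in (8) are positive. They are continuous in $\omega$ and do not involve $\nu$. Hence there is $\delta\in(0,\lambda/2)$ such that both remain positive for $|\omega-\lambda|\le2\delta$. For these $\omega$ and every $\nu>0$, the operator $P^{i\tau}_{\omega,\nu}$ is injective on $\mathcal H$.

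Every other $\omega\in S_\delta$ has $\operatorname{Re}\omega>0$ and $\operatorname{Im}\omega>0$. For such $\omega$, use (8) with $\tau=0$. The brackets are then $2\operatorname{Re}\omega\operatorname{Im}\omega$ and $\operatorname{Re}\omega$, which are positive. So $P^0_{\omega,\nu}$ is injective on $\mathcal H$.

In both cases, Lemma 3 shows that $P_{\omega,\nu}$ is invertible. ∎

## 3. Proof of Proposition 2

Parametrize $\Gamma$ analytically by $\theta\in\mathbb R/\mathbb Z$, with nonzero velocity and counterclockwise in the $(p,q)$-plane. Primes denote derivatives in $\theta$. We first construct a field $h\,\partial_\theta$ on $\Gamma$ and then extend it.

**Step 1: the involutions.** Let $[p_0,p_1]=p(\Gamma)=p(\overline\Omega)$. By (M1), $\Gamma$ consists of a lower and an upper graph over $[p_0,p_1]$. These meet at the two critical points of $p$ and are exchanged by $\alpha$. Near a critical point, nondegeneracy gives an analytic coordinate $s$ on $\Gamma$ in which
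$$
p=p_j\pm s^2,\qquad \alpha(s)=-s. \tag{9}
$$
Elsewhere, $p$ itself is an analytic coordinate. It follows that $\alpha$ is analytic and $\alpha'<0$.

We need two consequences.

**(a)** *Every $\alpha$-invariant analytic function on $\Gamma$ has the form $\varphi(p)$, with $\varphi$ analytic near $[p_0,p_1]$.*

This is clear away from the endpoints. At the endpoints it follows from (9), since an even power series in $s$ is a power series in $s^2$.

**(b)** *The function $q-q\circ\alpha$ vanishes only at the two fixed points of $\alpha$, and these zeros are simple.*

The zeros are simple because $dp/ds=0$ forces $dq/ds\ne0$ at those points.

The function $p'$ has the same simple zeros. It is positive on the lower graph, where $q<q\circ\alpha$, and negative on the upper graph. The same discussion applies to $\beta$ with $p$ and $q$ exchanged, except for a sign: $q'$ is positive on the right-hand graph, where $p>p\circ\beta$. Therefore the quotients
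$$
\rho=\frac{p'}{q-q\circ\alpha},
\qquad
\sigma=\frac{q'}{p-p\circ\beta}
$$
extend analytically to $\Gamma$, and
$$
\rho<0<\sigma\qquad\text{everywhere on }\Gamma. \tag{10}
$$

**Step 2: the dynamics.** We claim that for some $N\ge1$,
$$
\frac1{(b^N)'}+\frac1{(b^{-N})'}>2\qquad\text{on }\Gamma. \tag{11}
$$
Choose $n\ge1$ such that the orientation-preserving diffeomorphism $F=b^n$ has a fixed point. By (M2), its fixed points are isolated, so they cut $\Gamma$ into finitely many $F$-invariant arcs.

In the interior of each arc, $F$ moves all points away from one endpoint $\theta_-$ and towards the other endpoint $\theta_+$. By (M2), $F'(\theta_+)<1<F'(\theta_-)$. Cut the arc at an interior point into two closed pieces. On the piece containing $\theta_+$, monotonicity shows that $F^k\to\theta_+$ uniformly as $k\to\infty$. Hence
$$
(F^k)'=\prod_{j=0}^{k-1}F'\circ F^j\longrightarrow0
$$
uniformly on that piece. In the same way, $(F^{-k})'\to0$ uniformly on the other piece. Both terms in (11) are positive, so (11) holds with $N=kn$ for large $k$.

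**Step 3: the field on the boundary.** On real-valued analytic functions on $\Gamma$, define
$$
Ag=\frac{g\circ\alpha}{\alpha'},
\qquad
Bg=\frac{g\circ\beta}{\beta'},
\qquad
Tg=BAg=\frac{g\circ b}{b'}.
$$
These operators describe the pullbacks of the vector field $g\,\partial_\theta$. We have $A^2=B^2=I$, and both $A$ and $B$ send positive functions to negative functions. Also $T^k1=1/(b^k)'$ for $k\in\mathbb Z$.

Put
$$
g=\sum_{k=1}^{N}T^{-k}1-\sum_{k=0}^{N-1}T^k1,
\qquad
h=2g+Ag+Bg.
$$
By telescoping and (11),
$$
g-Tg=T^{-N}1+T^N1-2>0.
$$
Applying $B$ shows that $w:=Ag-Bg$ is positive. Now
$$
h=2(g+Ag)-w=2(g+Bg)+w,
$$
where $g+Ag$ is fixed by $A$ and $g+Bg$ is fixed by $B$. Consequently
$$
h-Ah=Aw-w<0,
\qquad
h-Bh=w-Bw>0. \tag{12}
$$

**Step 4: extension to the domain.** The components of $h\,\partial_\theta$ in the coordinates $(p,q)$ are $hp'$ and $hq'$. We extend the first affinely in $q$ and the second affinely in $p$.

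Let $f=hp'$. Differentiating $p\circ\alpha=p$ gives $p'\circ\alpha=p'/\alpha'$, and hence $f\circ\alpha=(Ah)\,p'$. Define
$$
f_1=\frac{f-f\circ\alpha}{q-q\circ\alpha}=(h-Ah)\,\rho,
\qquad
f_0=f-qf_1.
$$
Both functions are analytic on $\Gamma$, and $f_1>0$ by (10) and (12). The function $f_1$ is $\alpha$-invariant by its definition. So is $f_0$, because
$$
f_0-f_0\circ\alpha=(f-f\circ\alpha)-(q-q\circ\alpha)f_1=0.
$$
By (a), $f_j=\varphi_j(p)$ with $\varphi_j$ analytic near $[p_0,p_1]$. Set
$$
a(p,q)=\varphi_0(p)+q\,\varphi_1(p).
$$
This function is analytic near $\overline\Omega$ and equals $hp'$ on $\Gamma$. It satisfies $a_q=\varphi_1(p)>0$ on $\overline\Omega$.

Repeat the construction with $p,q$ exchanged and with $\beta$ in place of $\alpha$. The slope is now $(h-Bh)\,\sigma$, which is again positive by (10) and (12). We obtain a function $c$, analytic near $\overline\Omega$, with $c=hq'$ on $\Gamma$ and $c_p>0$ on $\overline\Omega$.

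The field $V=a\,\partial_p+c\,\partial_q$ satisfies (2). It equals $h\,\partial_\theta$ on $\Gamma$, so it is tangent to $\Gamma$. ∎

This completes the proof of Theorem 1.

## 4. Complement: the inviscid theorem

The estimate of Section 2.2 also gives [JW, Theorem 2]. As in that paper, a constant-coefficient operator acts on a totally real surface in $\mathbb C^2$ through the holomorphic derivatives $\partial_{z_j}$, applied to almost analytic extensions.

**Theorem 4.** *Assume the Morse–Smale condition, and let $\tau>0$ be small. Then $\widetilde\Omega=\Phi_{i\tau}(\overline\Omega)$ is a totally real analytic surface whose boundary lies in the complexification of $\Gamma$. There is $\delta>0$ such that*
$$
P_{\omega,0}:H^2(\widetilde\Omega)\cap H^1_0(\widetilde\Omega)\to L^2(\widetilde\Omega)
$$
*is invertible for every $\omega\in S_\delta$.*

We use one more standard fact, which combines the Lax–Milgram lemma with $H^2$ regularity for coercive forms [M, Chapter 4].

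* **(F3)** Let $L$ be a second-order operator with coefficients in $C^\infty(\overline\Omega)$. Suppose that $\operatorname{Re}\int(Lu)\bar u\,dx\ge\varepsilon\|\nabla u\|^2$ for some $\varepsilon>0$ and all $u\in C_c^\infty(\Omega)$. Then $L:H^2(\Omega)\cap H_0^1(\Omega)\to L^2(\Omega)$ is invertible.

*Proof.* For small $\tau$, the map $\Phi_{i\tau}$ is $C^1$-close to the inclusion $\overline\Omega\subset\mathbb C^2$. It is therefore a totally real analytic embedding. A local analytic defining function of $\Gamma$ vanishes at $\Phi_t(x)$ for $x\in\Gamma$ and small real $t$, hence also for small complex $t$. This proves the assertion about the boundary.

By the chain rule, $P_{\omega,0}$ on $\widetilde\Omega$ is $P^{i\tau}_{\omega,0}$ in the parametrization $\Phi_{i\tau}$. It suffices to verify the hypothesis of (F3) for $\zeta J_{i\tau}P_{\omega,0}^{i\tau}$, with some number $\zeta=\zeta(\omega)$ of modulus one.

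Let $u\in C_c^\infty(\Omega)$ with $\|\nabla u\|=1$, and put $W=Q_{i\tau}+\mu G_{i\tau}$. By (4)–(8), after enlarging $C$, we have $Q_0\in[-1,1]$ and
$$
\operatorname{Im}W\ge4\kappa\tau+\operatorname{Im}\mu-C\tau(\tau+|\mu|),
\qquad
|W-(Q_0+\mu)|\le C\tau(1+|\mu|).
$$
Choose $r\in(0,\lambda/2)$ so that $C|\mu|\le\kappa$ whenever $|\omega-\lambda|\le2r$, and put $m=\lambda r/3$. Take $\tau>0$ with $C\tau\le\min(\kappa,m/2)$, and set $\delta=\min(r,\kappa\tau/4)$. Let $\omega\in S_\delta$.

If $\operatorname{Im}\omega<r$, then $|\omega-\lambda|\le2r$ and $\operatorname{Im}\mu\ge-4\delta\ge-\kappa\tau$. The first inequality gives $\operatorname{Im}W\ge\kappa\tau$, so $\zeta=-i$ works.

If $\operatorname{Im}\omega\ge r$, then $\operatorname{Im}\mu\ge\lambda r$. The distance from $0$ to the segment $\mu+[-1,1]$ is then at least
$$
\max(\lambda r,\,|\mu|-1)\ge m(1+|\mu|).
$$
By convexity, there is $\zeta$ of modulus one such that $\operatorname{Re}(\zeta z)\ge m(1+|\mu|)$ for every $z$ in this segment. The second inequality gives $\operatorname{Re}(\zeta W)\ge m/2$. ∎
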